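\documentclass[12pt,nofootinbib,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb,bm,times}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}

\begin{document}
\title{Di-photon decays of squarkonium, diquarkonium and octetonium beyond leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A meta-stable colored and charged scalar forms an onium $\eta$ which can be searched for in $pp\to\eta\to\gamma\gamma$. We obtain this rate at next-to-leading order (NLO) in QCD for any color representation and any quartic self-coupling. The short-distance coefficient of $\eta\to\gamma\gamma$ is derived in closed form with an arbitrary number of light-quark loops inserted in the gluon line. At one loop it corrects the existing stoponium result, which lacks the contribution of the photon-gluon seagull vertex. Beyond one loop it gives the two-loop $n_f$ term and the leading $n_f$ term of every higher order. We also determine the logarithm and the full level dependence of the width at next-to-next-to-leading order (NNLO), so that ratios of $nS$ widths are complete at this order. One level-independent NNLO constant in the absolute width is not computed. For a 750~GeV onium of charge-$4/3$ sextet diquarks we estimate about 22~fb at the 13~TeV LHC, where leading-order estimates range from 12~fb to about 60~fb.
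\end{abstract}
\maketitle

\section{Introduction}

The di-photon excess near 750~GeV in the first 13~TeV data was not confirmed by the full Run-2 sample \cite{atlas}. The di-photon spectrum nevertheless remains a useful probe of new colored particles. If such a particle lives long enough, a pair produced near threshold binds into an onium $\eta$ and annihilates,
\beq
pp\to\eta\to\gamma\gamma~.
\eeq
The rate is insensitive to the decay mode of the constituent, and it is used to constrain models which are difficult to test in open pair production \cite{KS1,Blum,Becker}. Such constraints require a reliable prediction of the rate.

Luo, Wang, Xu, Zhang and Zhu \cite{Luo} studied the signal for triplet, sextet and octet scalars at leading order (LO), with wave functions from a potential model. Their main prediction is 12~fb for a 750~GeV onium of sextet diquarks with charge $4/3$. Kats and Strassler \cite{KS2} worked at LO with Coulomb wave functions and assumed an uncertainty of a factor of two. Their sextet result, scaled to the same charge, is about 60~fb. NLO corrections are known for stoponium from the work of Martin and Younkin \cite{MY,YM}, and threshold logarithms have been resummed for triplets and octets \cite{Kim,Idilbi}. The subleading potentials between heavy scalars are given in \cite{HR,BPSW}. For fermionic constituents the annihilation into two photons is known at two loops \cite{CM} and to all orders at large $n_f$ \cite{BC}. For scalar constituents we are not aware of any finite term of this amplitude beyond one loop, nor of an NLO prediction for the sextet.

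In this paper we compute the scalar annihilation amplitude at one loop and to all orders at large $n_f$. The result is given in Eqs.~(\ref{B}) and (\ref{c}), and it differs from that of \cite{MY} already at one loop. We combine it with the bound-state corrections in Eq.~(\ref{width}). We then show that the factor which converts the di-photon width into a cross section is the same for all scalars through NLO.

The next section reviews stoponium and points out an inconsistency in the existing NLO formulas. Section~III contains the calculation of the annihilation amplitude. The widths of the onia follow in Section~IV and the LHC rates in Section~V, after which we conclude.

\section{Stoponium}

Let $\Phi$ be a complex scalar with pole mass $m$ and electric charge $Q$. It belongs to an irreducible representation $R$ of $SU(3)_C$ with dimension $N_R$, Casimir $C_R$ and index $T_R=N_RC_R/8$. The triplet, sextet and octet have $C_R=4/3$, $10/3$ and $3$. As usual $C_A=3$, $C_F=4/3$ and $T_F=1/2$, and $\alpha_S$ is the $\overline{\rm MS}$ coupling with $n_f$ massless quarks. The LO widths of a color-singlet $S$-wave onium are \cite{nojiri,martin,KS1}
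\beq
\Gamma^{(0)}_{\gamma\gamma}=\frac{N_RQ^4\alpha^2}{2m^2}|R(0)|^2~,\qquad
\Gamma^{(0)}_{gg}=\frac{4T_R^2\alpha_S^2}{N_Rm^2}|R(0)|^2~,
\label{LO}
\eeq
where $R(0)$ is the radial wave function at the origin.

At NLO the quartic self-interaction enters through a single number $\lambda$, which we define so that the $\Phi\Phi^*\to\Phi\Phi^*$ vertex in the color-singlet channel is $-i\lambda$. We count $\lambda$ as ${\cal O}(4\pi\alpha_S)$. The $SU(3)_C$ $D$-term of a stop gives $\lambda=4\pi\alpha_SC_F$. Couplings of $\Phi$ to quarks and to the Higgs boson are neglected in the loops.

For stoponium, the terms proportional to $C_F\alpha_S/\pi$ in the relative NLO corrections are given in Eqs.~(2.14) and (2.18) of \cite{MY}.\footnote{Equation and table numbers of \cite{MY,YM,BKS} refer to the arXiv versions.} With the Coulomb singularity removed they read
\bea
gg:&&\quad -\frac72-\frac{\pi^2}{8}+\Big(\frac12-\frac{\pi^2}{8}\Big)\delta~,\label{MYgg}\\
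\gamma\gamma:&&\quad -\frac{11}2+\frac{\pi^2}{8}-2\ln2+\Big(\frac12-\frac{\pi^2}{8}\Big)\delta~,\label{MYaa}
\eea
where $\delta=1$ or $0$ with or without the $D$-term. The resulting NLO branching ratio enters the stoponium predictions and limits of \cite{YM,Batell}.

These two expressions cannot both be right. If $C_A$ is set to zero and vacuum polarization is dropped, an external gluon couples exactly as a photon does, so the two corrections must coincide. Their difference is
\beq
2-\frac{\pi^2}{4}+2\ln2=\Big(\frac52+\frac32\ln2\Big)-7+\Big(2+\frac12\ln2\Big)+\Big(\frac92-\frac{\pi^2}{4}\Big)~.
\label{diff}
\eeq
The four terms on the right are the finite parts of the entries i, j1+j2, k and l1+l2 in Table~I of \cite{MY}, whose ultraviolet poles cancel among themselves. These are precisely the entries with color factor $C_F-C_A/4$, which arises when an external gluon and the virtual gluon meet at a seagull vertex. The same diagrams exist for external photons, because $|D_\mu\Phi|^2$ contains a photon-gluon seagull. We show below that they are required by gauge invariance and that Eq.~(\ref{MYgg}) is the correct di-photon coefficient.

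\section{Annihilation of Scalar Color Exotics}

In the non-relativistic expansion \cite{BBL,BS}, short-distance corrections multiply $\Gamma^{(0)}_{\gamma\gamma}$ by $|c|^2$. The coefficient $c$ is the on-shell $\Phi\Phi^*\to\gamma\gamma$ amplitude, evaluated exactly at threshold in dimensional regularization and divided by its tree value. We write it as an integral over the gluon virtuality, following the method of \cite{Neubert,BB}. The analogous all-order calculation for quarkonium is due to Braaten and Chen \cite{BC}.

We set $m=1$. Both scalars carry momentum $p$ and the photons carry $p\pm q$, with $p^2=1$, $q^2=-1$ and $p\cdot q=0$. The polarizations $\epsilon_{1,2}$ are chosen orthogonal to $p$ and $q$. The vertices are
\beq
-ieQ\,(P+P')\cdot\epsilon~,\quad -ig\,(P+P')^\mu T^a~,\quad 2ie^2Q^2\,\epsilon_1\cdot\epsilon_2~,\quad 2ieQg\,\epsilon^\mu T^a~,
\eeq
where $P$ and $P'$ are momenta along the scalar line. The first vertex vanishes unless it lies inside a loop. The tree amplitude is therefore given by the two-photon seagull alone.

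Let the virtual gluon have momentum $l$ and propagator $-i(g_{\mu\nu}-\xi l_\mu l_\nu/l^2)/l^2$, and define
\beq
D_\pm=l^2\pm2l\cdot p~,\qquad D_q=l^2-2l\cdot q-2~,\qquad t=\frac{l_\perp^2}{d-2}~.
\eeq
Here $l_\perp$ is the part of $l$ orthogonal to $p$ and $q$, so that $(l\cdot\epsilon_1)(l\cdot\epsilon_2)\to t\,\epsilon_1\cdot\epsilon_2$ under the integral. The two orderings of the photons are related by $q\to-q$ and contribute equally. Four types of diagram survive: (a) gluon exchange across the two-photon seagull, (b) the box, (c) one photon-gluon seagull with the other photon emitted inside the loop, and (d) two photon-gluon seagulls. Together with the on-shell field renormalization they give
\beq
\delta c=-ig^2C_R\int\frac{d^dl}{(2\pi)^d}\,\frac{I}{l^2}~,\qquad I=I_a+I_b+I_c+I_d+I_Z~,
\eeq
with
\bea
I_a&=&\frac{l^2-4}{D_+D_-}-\frac{\xi}{l^2}~,\qquad\qquad I_b=-\frac{4t}{D_q}\,I_a~,\nonumber\\
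I_c&=&\frac{4t}{D_q}\Big(\frac1{D_+}+\frac1{D_-}-\frac{2\xi}{l^2}\Big)~,\qquad
I_d=-\frac{4}{D_q}\Big(1-\frac{\xi t}{l^2}\Big)~,\nonumber\\
I_Z&=&\frac{\partial}{\partial P^2}\left\langle\frac{2P^2+2-l^2}{(l+P)^2-1}\right\rangle_{P^2=1}+\frac{\xi}{l^2}~.
\eea
The brackets denote the average over the direction of the Wick-rotated loop momentum. In $I_Z$ we used $(2P+l)^2=2[(l+P)^2-1]+2P^2+2-l^2$.

The gauge parameter cancels between $I_a$ and $I_Z$. It cancels separately among $I_b$, $I_c$ and $I_d$, whose $\xi$ terms are in the ratio $4:-8:4$. Without the photon-gluon seagulls the amplitude would thus depend on the gauge. We now set $\xi=0$ and use $D_++D_-=2l^2$ to obtain
\beq
I=\frac{l^2-4}{D_+D_-}+\frac{4t\,(l^2+4)}{D_+D_-D_q}-\frac4{D_q}+I_Z~.
\label{I}
\eeq
In terms of the Euclidean momentum $L$ with $\tau=L^2=-l^2$, the denominators are
\beq
U\equiv D_+D_-=\tau^2+4L_4^2~,\qquad W\equiv-D_q=\tau+2-2L_3~.
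\eeq

The average $\langle I\rangle$ has no $1/\tau$ term at either end of the integration range, for any $d$. At large $\tau$ the four terms of Eq.~(\ref{I}) give $[1+4/d-4+(3-4/d)]/l^2=0$. At small $\tau$ one has $I_Z\to-2/D_+^2-2/D_-^2$, which combines with $-4/(D_+D_-)$ into $-8\tau^2/U^2$. The average of this is a pure power $\tau^{-3/2}$ up to integrable terms. The power is the Coulomb singularity, and its integral is scaleless. Once it is subtracted we may set $d=4$.

A chain of $k$ renormalized light-quark loops multiplies the transverse part of the gluon propagator by $\{(b\alpha_S/4\pi)\ln[e^{5/3}\mu^2/(\tau m^2)]\}^k$, with $b=-4T_Fn_f/3$. The longitudinal part is irrelevant because $\xi$ cancels at fixed $\tau$. The sum of all chains is therefore
\beq
\delta c=-\frac{C_R\alpha_S(\mu)}{4\pi}\sum_{k\ge0}\Big(\frac{b\,\alpha_S(\mu)}{4\pi}\Big)^k
\frac{d^k}{du^k}\left[\Big(\frac{e^{5/3}\mu^2}{m^2}\Big)^{u}B(u)\right]_{u=0}~,
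\label{chain}
\eeq
\beq
B(u)=\int_0^\infty d\tau\,\tau^{-u}\langle I\rangle_{d=4}~.
\eeq
The integral converges for $-1<u<-1/2$. Its analytic continuation to $u=0$ performs the subtraction of the $\tau^{-3/2}$ term.

To evaluate the average we introduce, for a Euclidean vector $P$ with $P^2=x$,
\beq
g_j(\tau,x)=\left\langle[(L+P)^2+1]^{-j}\right\rangle~,\qquad g_\pm=g_1(\tau,\pm1)~,\qquad
J=\frac12\int_{-1}^1dx\,g_2(\tau,x)~.
\eeq
Combining $D_+$ and $D_q$ with a Feynman parameter $y$ gives $[l+yp-(1-y)q]^2-1$, where $[yp-(1-y)q]^2=2y-1$. Hence $\langle1/(D_\pm D_q)\rangle=J$, and partial fractions give
\beq
\Big\langle\frac1W\Big\rangle=g_+~,\quad
\Big\langle\frac1U\Big\rangle=\frac{g_-}{\tau}~,\quad
\Big\langle\frac WU\Big\rangle=\frac{(\tau+2)g_-}{\tau}~,\quad
\Big\langle\frac1{UW}\Big\rangle=\frac J\tau~.
\eeq
The numerator $t$ is removed by the identity
\beq
-2t=\tau-L_3^2-L_4^2=-1-\frac U4+\frac{(\tau+2)W}{2}-\frac{W^2}{4}~.
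\eeq
With $g'_-=\partial_xg_1|_{x=-1}$, the four terms of Eq.~(\ref{I}) become
\bea
\langle I\rangle&=&-\frac{\tau+4}{\tau}g_-+2(4-\tau)\Big[-\frac J\tau-\frac{g_+}4+\frac{\tau+2}{4\tau}g_-\Big]+4g_++\big[(\tau+4)g_-'-2g_-\big]\nonumber\\
&=&2\Big(1-\frac4\tau\Big)J+(\tau+4)H~,\qquad H\equiv\frac{g_+-g_-}{2}+g'_-~.
\label{avg}
\eea

We denote the Mellin transform by $\tilde f(v)=\int_0^\infty d\tau\,\tau^{-v}f$, each continued from its own strip of convergence. One Feynman parameter gives, for $j=1,2$,
\beq
\tilde g_j(v,x)=\Gamma(v+j-1)\,\Gamma(1-v)\;{}_2F_1(1+v,v+j-1;2;-x)~.
\eeq
The $x$ integral in $J$ follows from $\partial_z\,{}_2F_1(v,v;1;z)=v^2\,{}_2F_1(1+v,1+v;2;z)$. Only the arguments $\pm1$ are then needed. The values at $+1$ are given by Gauss's theorem, and both values at $-1$ are of Kummer's form
\beq
{}_2F_1(a,a';1+a-a';-1)=\frac{\Gamma(1+a-a')\,\Gamma(1+a/2)}{\Gamma(1+a)\,\Gamma(1+a/2-a')}~.
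\eeq
In terms of
\beq
X=\frac{\Gamma(1+v)\Gamma(1-2v)}{\Gamma(1-v)}~,\quad
Y=\frac{\Gamma(1-v)\Gamma(1+\frac v2)}{\Gamma(1-\frac v2)}~,\quad
Z=\frac{\Gamma(1-v)\Gamma(\frac{1+v}2)}{\Gamma(\frac{1-v}2)}~,
\eeq
we find
\beq
\tilde J=\frac{X-Y}{2v^2}~,\quad
\tilde g_-=\frac{X}{v(1-v)}~,\quad
\tilde g_+=\frac{Z}{v(1-v)}~,\quad
\tilde g'_-=\frac{(1+v)X}{2v(1-v)}~,
\eeq
and so $\tilde H=(Z+vX)/[2v(1-v)]$. By Eq.~(\ref{avg}),
\beq
B(u)=2\tilde J(u)-8\tilde J(u+1)+\tilde H(u-1)+4\tilde H(u)~.
\eeq
The shifted arguments are removed with
\bea
&&X(u+1)=-\frac{1+u}{2(1+2u)}X(u)~,\qquad Y(u+1)=-\frac{1+u}{2u}Z(u)~,\nonumber\\
&&X(u-1)=\frac{2(1-2u)}{u}X(u)~,\qquad\quad Z(u-1)=\frac{2(1-u)}{u}Y(u)~.
\eea
Collecting terms, with $X$, $Y$ and $Z$ evaluated at $u$, we arrive at
\beq
B(u)=\frac{2(X-Y)}{u^2(2-u)}+\frac{2X}{(1+u)(1+2u)}+\frac{2X}{(1-u)(2-u)}+\frac{4Z}{1-u^2}~.
\label{B}
\eeq

The poles of this expression provide a check. Expanding Eq.~(\ref{avg}) directly gives $\langle I\rangle=-4\tau^{-3/2}+\frac{13}{6}\tau^{-1/2}-1+\dots$ at small $\tau$ and ${\cal O}(\tau^{-3})$ at large $\tau$. Correspondingly, Eq.~(\ref{B}) has the poles $8/(1+2u)$, $13/[3(1-2u)]$ and $-1/(1-u)$, while its double and single poles at $u=-1$ both cancel.

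Near $u=0$ we have
\bea
X&=&1+\frac{\pi^2}{3}u^2+2\zeta_3u^3+\frac{\pi^4}{10}u^4+\dots~,\nonumber\\
Y&=&1+\frac{\pi^2}{12}u^2+\frac{\zeta_3}{4}u^3+\frac{\pi^4}{160}u^4+\dots~,\nonumber\\
Z&=&1-2u\ln2+\Big(2\ln^22+\frac{\pi^2}{12}\Big)u^2+\dots~,
\eea
and therefore
\bea
B(u)&=&7+\frac{\pi^2}{4}+\Big(\frac{7\zeta_3}{4}+\frac{\pi^2}{8}-\frac92-8\ln2\Big)u\nonumber\\
&&+\Big(\frac{79}{4}+\frac{67\pi^2}{48}+\frac{3\pi^4}{32}+\frac{7\zeta_3}{8}+8\ln^22\Big)u^2+\dots~.
\eea

It remains to add the quartic coupling. It replaces the gluon in diagrams (a) and (b) by a contact vertex. The ultraviolet poles of the two diagrams cancel, and Feynman parameters give
\bea
\delta c_\lambda&=&i\lambda\int\frac{d^dl}{(2\pi)^d}\frac{1-4t/D_q}{D_+D_-}\nonumber\\
&=&-\frac{\lambda}{16\pi^2}\Big[2+2\int_0^1\!dx\int_0^{1-x}\!dy\,\ln(1-4xy)\Big]
=-\frac{\lambda}{16\pi^2}\Big(\frac{\pi^2}{4}-1\Big)~.
\eea
With $a_S=\alpha_S(m)/\pi$, the coefficient is
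\bea
c&=&1-\Big(\frac74+\frac{\pi^2}{16}\Big)C_R\,a_S-\Big(\frac{\pi^2}{4}-1\Big)\frac{\lambda}{16\pi^2}\nonumber\\
&&+\Big(\frac{43}{72}+\frac{13\pi^2}{288}-\frac23\ln2+\frac{7\zeta_3}{48}\Big)C_RT_Fn_f\,a_S^2
-2.751\,C_R(T_Fn_f)^2a_S^3+\dots~.
\label{c}
\eea
The first line is the complete one-loop result. The second line is the light-quark vacuum-polarization contribution at two loops, whose bracket equals $0.756$, followed by the $n_f^2$ chain at three loops. The other two-loop diagrams are not included. Among them are those in which the photons attach to a quark loop.

Twice the one-loop term, with $\lambda=4\pi\alpha_SC_F\,\delta$, reproduces Eq.~(\ref{MYgg}) exactly. Our calculation thus confirms the abelian part of the $gg$ result of \cite{MY} by a different method, and it replaces Eq.~(\ref{MYaa}). The stoponium di-photon width increases by $0.919\,C_F\alpha_S/\pi$, about 4\% of its LO value. For a sextet the same term is 9\%. We also note that the $\pi^2$ and $\zeta_3$ terms of the two-loop bracket are $-1/2$ times those of its quarkonium counterpart, $\frac{41}{36}-\frac{13\pi^2}{144}-\frac23\ln2-\frac{7\zeta_3}{24}$ \cite{CM}. The one-loop $\pi^2$ terms stand in the same ratio.

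\section{Diquarkonium and Octetonium}

For sextets and octets of several hundred GeV, the Bohr momentum and the binding energy lie far above $\Lambda_{\rm QCD}$. The wave function can then be computed in perturbation theory without a potential model. We take the quarkonium results from Beneke, Kiyo and Schuller \cite{BKS} and work out the changes for scalars.

Through NNLO, the static potential in the singlet channel follows from the quark potential by replacing the overall factor $C_F$ with $C_R$ \cite{Kauth}. For the level $n$ we define $\alpha_n=\alpha_S(mC_R\alpha_n/n)$. The static potential then gives
\beq
|R_n(0)|^2=\frac{(mC_R\alpha_n)^3}{2n^3}\,w_n~,
\eeq
where Eqs.~(27) and (28) of \cite{BKS} yield, for $n_f=5$,
\beq
w_1=1-0.433\,\alpha_1+5.83\,\alpha_1^2~,\qquad w_2=1-0.177\,\alpha_2+10.19\,\alpha_2^2~.
\eeq

The remaining potentials and the relativistic kinetic energy start at NNLO. For spin-triplet fermions, at the factorization scale $m$, their relative correction to $|R_n(0)|^2$ is given by Eq.~(30) of \cite{BKS},
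\beq
\alpha_S^2\Big[\Big(\frac23C_R^2+C_RC_A\Big)\ell_n-\frac{15C_R^2}{8n^2}\Big]+{\rm const}~,\qquad
\ell_n=\ln\frac{n}{C_R\alpha_S}+\frac2n-\sum_{j=1}^n\frac1j~.
\label{nC}
\eeq
Here and below ``const'' is independent of $n$ and contains no $\ln\alpha_S$. The replacement $C_F\to C_R$ is valid because these potentials involve at most two gluons on each heavy line, so that their singlet color factors reduce to $C_R$, $C_R^2$ and $C_RC_A$.

The kinetic energy and the $1/m$ potential do not depend on the spin \cite{HR}. For relative momentum $\bm p$ and momentum transfer $\bm k$, the tree-level scalar potential is \cite{HR,BPSW}
\beq
V=-4\pi C_R\alpha_S\Big[\frac1{\bm k^2}+\frac{\bm p^2}{m^2\bm k^2}-\frac1{4m^2}\Big]+\frac{\lambda}{4m^2}~,
\eeq
where we have added the quartic term. Spin-triplet fermions in an $S$ wave have $2/3$ in place of $1/4$ in the bracket, and no $\lambda$. The difference is a contact potential $V_0\,\delta^3(\bm r)$ with
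\beq
m^2V_0=\frac\lambda4-\frac{5\pi}{3}C_R\alpha_S~.
\eeq
It shifts the Coulomb Green function at the origin by $-V_0G^2$, where
\beq
G=\frac{m^2C_R\alpha_S}{4\pi}\Big[\ln\frac{\nu}{C_R\alpha_S}-\frac1{2\nu}-\psi(1-\nu)+{\rm const}\Big]~,\qquad
E=-\frac{mC_R^2\alpha_S^2}{4\nu^2}~.
\eeq
Near $\nu=n$ one has $-\psi(1-\nu)\to1/(n-\nu)-\psi(n)$, while the pure pole in $E$ corresponds to $1/(n-\nu)-3/(2n)$. The regular part of the bracket is therefore $\ell_n+{\rm const}$. The relative change of the residue is $-2V_0$ times the regular part of $G$, namely
\beq
\Big(\frac56C_R^2\alpha_S^2-\frac{C_R\alpha_S\lambda}{8\pi}\Big)\ell_n+{\rm const}~.
\label{contact}
\eeq

The last NNLO effect is the momentum dependence of the annihilation amplitude. For scalars of energy $E_p$ and photons along the $z$ axis, the tree amplitude with non-relativistic normalization is proportional to
\beq
\frac{m}{E_p}\Big[\bm\epsilon_1\cdot\bm\epsilon_2-\frac{2(\bm p\cdot\bm\epsilon_1)(\bm p\cdot\bm\epsilon_2)}{E_p^2-p_z^2}\Big]
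\;\to\;\bm\epsilon_1\cdot\bm\epsilon_2\Big(1-\frac76\frac{\bm p^2}{m^2}\Big)~,
\eeq
where the arrow denotes the $S$-wave projection. The equation of motion sets $\bm p^2=mE$ at $\nu=n$, so the width changes by the relative amount $7C_R^2\alpha_S^2/(12n^2)$. Adding this to Eqs.~(\ref{nC}) and (\ref{contact}), we obtain
\beq
\Gamma(\eta_{nS}\to\gamma\gamma)=\frac{N_RQ^4\alpha^2m\,(C_R\alpha_n)^3}{4n^3}\;c^2\,w_n
\Big[1+A\,\ell_n-\frac{31C_R^2\alpha_S^2}{24n^2}+K\Big]~,
\label{width}
\eeq
\beq
A=C_R\Big(\frac32C_R+C_A\Big)\alpha_S^2-\frac{C_R\alpha_S\lambda}{8\pi}~.
\eeq
For a triplet with $\lambda=0$, the logarithm can also be obtained from the anomalous dimension studied in \cite{HR}. The constant $K$ is of second order in the couplings. It collects the terms denoted ``const'' and the two-loop diagrams omitted from Eq.~(\ref{c}), and we have not computed it.

Equation~(\ref{width}) is complete at NLO. Since $c$ and $K$ do not depend on $n$, ratios of widths are complete at NNLO. In particular,
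\beq
\frac{\Gamma(\eta_{2S}\to\gamma\gamma)}{\Gamma(\eta_{1S}\to\gamma\gamma)}
=\frac{\alpha_2^3\,w_2}{8\alpha_1^3\,w_1}\Big[1-\Big(\frac32-\ln2\Big)A+\frac{31}{32}C_R^2\alpha_S^2\Big]~.
\eeq
A 750~GeV diquarkonium has $\alpha_1=0.1106$ and $\alpha_2=0.1210$, and for $\lambda=0$ the ratio is $0.16$.

\section{LHC rates of Color Exotic Onia}

In the narrow-width approximation, the signal from direct production of one level is
\beq
\sigma(pp\to\eta\to\gamma\gamma)=\Omega(M)\,\Gamma(\eta\to\gamma\gamma)\,{\rm Br}(\eta\to{\rm hadrons})~,\qquad
\Omega\equiv\frac{\sigma(pp\to\eta+X)}{\Gamma(\eta\to{\rm hadrons})}~,
\label{signal}
\eeq
where $M$ is the onium mass and ``hadrons'' refers to QCD annihilation. The branching ratio is close to one when decays of the constituents and electroweak annihilation are slow in comparison.

We now show that $\Omega$ is independent of $R$ and $\lambda$ through NLO. The wave function cancels in the ratio. The virtual corrections to $gg\to\eta$ and $\eta\to gg$ are given by the same amplitude. Its infrared poles depend only on the two gluons, and its finite part cancels between numerator and denominator. The real corrections are the tree amplitudes with $ggg$ or $gq\bar q$ attached to the onium. The singlet projection closes the scalar line into a color trace. A trace of two generators is $T_R\delta^{ab}$. In a trace of three, the symmetric part cancels between the two orientations of the line, because the scalars have equal momenta, and $iT_Rf^{abc}/2$ remains. Every real amplitude is thus $T_R/\sqrt{N_R}$ times a function independent of $R$ and $\lambda$. The Born amplitude has the same factor, which completes the argument.

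We can therefore read $\Omega$ off from stoponium. At the scale $\mu=M$, the NLO term of the hadronic width is $\alpha_S/\pi$ times $C_A(\frac{199}{18}-\frac{13\pi^2}{24})-\frac89n_f-C_F(3+\frac{\pi^2}{4})$ \cite{MY}. The coefficient of $\delta(1-z)$ in the production cross section is $C_A(1+\frac{\pi^2}{12})-C_F(3+\frac{\pi^2}{4})$ \cite{YM}. Neither involves Eq.~(\ref{MYaa}). With $\overline{\rm MS}$ parton luminosities ${\cal L}_{ij}$ at the scale $M$, and the real-emission terms from Eqs.~(2.31), (2.43) and (2.46) of \cite{YM}, we have
\beq
\Omega=\frac{\pi^2}{8Ms}\sum_{ij}\int_{M^2/s}^1\frac{dz}{z}\,{\cal L}_{ij}\Big(\frac{M^2}{zs}\Big)
\Big[\delta_{ig}\delta_{jg}\,\delta(1-z)+\frac{\alpha_S}{\pi}\,\omega_{ij}(z)\Big]~,
\label{Omega}
\eeq
\bea
\omega_{gg}&=&\Big[C_A\Big(\frac{5\pi^2}{8}-\frac{181}{18}\Big)+\frac89n_f\Big]\delta(1-z)\nonumber\\
&&+\,C_A\bigg\{4\Big[\frac{\ln(1-z)}{1-z}\Big]_++4\Big(\frac1z-2+z-z^2\Big)\ln(1-z)-\frac{3}{1-z}\nonumber\\
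&&\qquad+\frac{11z^5+11z^4+13z^3+19z^2+6z-12}{6z(1+z)^2}\nonumber\\
&&\qquad+\frac{2z(z^3-2z^2-3z-2)(z^3-z+2)\ln z}{(1+z)^3(1-z)^2}\bigg\}~,\nonumber\\
\omega_{qg}&=&\frac23\Big[2\,\frac{1+(1-z)^2}{z}\ln(1-z)+2+z-\frac2z-z\ln z\Big]~,\nonumber\\
\omega_{q\bar q}&=&\frac{32}{27}z(1-z)~.
\eea
Equations~(\ref{c}), (\ref{width}), (\ref{signal}) and (\ref{Omega}) give the full NLO signal for any representation. At a fixed onium mass, the ratio of the signals of two different scalars is independent of the parton distributions.

The same color argument fixes the di-photon branching ratio. The one-loop traces in $\eta\to gg$ are $T_R$ times a linear combination of $C_R$ and $C_A$, and the $C_R$ and $\lambda$ terms equal those of $\eta\to\gamma\gamma$. Hence
\beq
\frac{\Gamma(\eta\to\gamma\gamma)}{\Gamma(\eta\to{\rm hadrons})}
=\frac{N_R^2Q^4\alpha^2}{8T_R^2\alpha_S^2(M)}
\Big\{1-\frac{\alpha_S}{\pi}\Big[C_A\Big(\frac{199}{18}-\frac{13\pi^2}{24}\Big)-\frac89n_f\Big]\Big\}~.
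\eeq
The term proportional to $C_F$ in Eq.~(2.22) of \cite{MY} is absent.

To illustrate the size of the corrections we return to the benchmark of \cite{Luo}, with $M=750$~GeV and $\sqrt s=13$~TeV. The luminosity $\pi^2{\cal L}_{gg}/8=2137$ given in \cite{Franceschini} corresponds to $\Omega_{\rm LO}=6.6$~fb/MeV. We have not convolved the NLO kernels with a set of parton distributions, and we only estimate their effect. The value 174 given in \cite{Franceschini} for 8~TeV suggests the power law ${\cal L}(M^2/zs)\simeq z^{5/2}{\cal L}(M^2/s)$. Using it for both $gg$ and $qg$, and dropping the small $q\bar q$ term, we find
\beq
\frac{\Omega}{\Omega_{\rm LO}}\simeq1+\frac{\alpha_S(M)}{\pi}\,(-7.2+20.8-1.3\,r)~,
\eeq
where $r$ is the ratio of the total $qg$ luminosity to the $gg$ one. With $\alpha_S(M)=0.090$ and an assumed range $2<r<4$, this lies between 1.2 and 1.3. We take $\Omega=8.3$~fb/MeV.

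\begin{table}[t]
\begin{center}
\begin{tabular}{l|ccc}
\hline\hline
 & ~stoponium~ & ~diquarkonium~ & ~octetonium~\\
\hline
$(R,Q)$ & $(3,2/3)$ & $(6,4/3)$ & $(8,1)$\\
$\lambda$ & $4\pi\alpha_SC_F$ & 0 & 0\\
$m$ [GeV] & 377 & 385 & 383\\
$\alpha_1$ & 0.1251 & 0.1106 & 0.1122\\
\hline
$\Gamma_{\gamma\gamma}$ at LO [MeV] & 0.0138 & 4.87 & 1.56\\
$c^2$, with $c$ at one loop & 0.788 & 0.572 & 0.610\\
$w_1$ at NLO & 0.946 & 0.952 & 0.951\\
$\Gamma_{\gamma\gamma}$ at NLO [MeV] & 0.0103 & 2.65 & 0.90\\
estimated NLO signal [fb] & 0.085 & 22 & 7.5\\
\hline
NNLO: static potential & $+9\%$ & $+7\%$ & $+7\%$\\
NNLO: $A\ln[1/(C_R\alpha_1)]$ & $+16\%$ & $+33\%$ & $+31\%$\\
NNLO: $n_f$ term of $c^2$ & $+0.5\%$ & $+1.2\%$ & $+1.1\%$\\
\hline\hline
\end{tabular}
\caption{Ground-state onia of mass 750~GeV at the 13~TeV LHC, with ${\rm Br}(\eta\to{\rm hadrons})=1$. We use $\alpha=1/137$, $n_f=5$, $\alpha_S(M_Z)=0.118$ and $\alpha_S(m)=0.097$. The masses $m$ account for the binding energy. The last three rows are known NNLO terms relative to the LO width and are not included in the rows above.}
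\label{tab}
\end{center}
\end{table}

The results are listed in Table~\ref{tab}. As in \cite{Luo}, the octetonium is formed from the charged member of the Manohar-Wise doublet \cite{MW}, and its mixing with the onium of the neutral member is neglected. The NLO corrections lower the diquarkonium and octetonium widths by more than 40\%, and the increase of $\Omega$ compensates only part of this. The diquarkonium signal is almost twice that of \cite{Luo} and about a third of that implied by \cite{KS2}.

The known NNLO terms are positive. They add up to about 25\% for the triplet and 40\% for the sextet and the octet. The constant $K$ may be of comparable size, so these figures indicate the uncertainty that remains in the absolute rates. Electroweak corrections are not included. For example, photon exchange raises $|R(0)|^2$ by the relative amount $3Q^2\alpha/(C_R\alpha_1)$, which is 11\% for the diquarkonium.

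\section{Conclusions}

We have extended the di-photon prediction for scalar onia to NLO for every color representation and quartic coupling. The annihilation coefficient is given in closed form at one loop and for any number of light-quark loops in the gluon line. Its one-loop value corrects the di-photon width and branching ratio of stoponium, and its expansion gives the two-loop $n_f$ term for scalars. The factor relating the width to the LHC signal is common to all scalars at NLO. At NNLO we have obtained the logarithm and the level dependence of the width, which makes the ratios of $nS$ widths complete at that order. The absolute NNLO width still requires the constant $K$, and our hadronic numbers rely on an approximate luminosity. For the sextet benchmark of \cite{Luo} the NLO width is 2.7~MeV, which corresponds to a signal of about 22~fb.

\end{document}
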